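# Equilibrium and off-equilibrium bounds for the 4$d$ Gaussian spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study by rigorous methods how the autocorrelation function of the Gaussian spin glass approaches its plateau $q_{EA}$ after a quench.

For the statics we show that gauge symmetry forces ordered pure states to have long range connected correlations, unless a parameter $\Delta$ that measures replica symmetry breaking is positive. A positive $\Delta$ requires uncountably many pure states.

For the dynamics we prove an inequality between the autocorrelation function, $q_{EA}$ and $\Delta$, valid at every positive temperature. If $q_{EA}>0$ and $\Delta=0$, the relaxation is no faster than a power, and the exponent in $q_{EA}+at^{-x}$ obeys $x\le(d-1)/(d+1)$. In four dimensions $x\le3/5$.

## 1 Introduction

The law by which a finite dimensional spin glass relaxes in its cold phase is still unknown. The question has practical weight, because dynamical estimates of the order parameter rest on an extrapolation that assumes this law.

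The basic observable is the autocorrelation after a quench from infinite temperature,
$$C(t,t_w)=\overline{\langle\sigma_0(t_w)\,\sigma_0(t_w+t)\rangle},$$
averaged over thermal histories and disorder. Parisi, Ricci-Tersenghi and Ruiz-Lorenzo [1] simulated the four dimensional Gaussian model below $T_c\simeq1.8$ and described their data by
$$C(t,t_w)=(q_{EA}+a\,t^{-x})\,\frac{f(t/t_w)}{f(0)},\qquad x\simeq0.08\,T. \tag{1}$$
This gave a dynamical estimate of $q_{EA}$. Later work showed how delicate the extrapolation is. The autocorrelation data of [2] could not exclude $q_{EA}=0$, and the very long three dimensional runs of [3] yielded bounds on $q_{EA}$. Mean field theory predicts a power law [4], and the droplet theory a power of $\log t$ [5].

Little has been proved. Rare regions produce tails of the form $\exp[-K(\log t)^{d/(d-1)}]$ [6,7], which are smaller than any power. A power law lower bound is known for the ordered dilute ferromagnet [8], through ferromagnetic tools. General inequalities relate relaxation times to point-to-set lengths [9], but do not fix the decay of either. For the spin glass, Chatterjee [10] proved chaos and slow spatial decay at $T=0$. We know of no algebraic lower bound on the approach to the plateau in a short range spin glass.

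To state our result, let $\sigma_e=\sigma_i\sigma_j$ for a bond $e=\{i,j\}$. Let $C_l(t,t_w)$ be the autocorrelation of $\sigma_e$, and $-u(t_w)$ the energy per bond. We use continuous time heat bath dynamics on the infinite lattice. We send $t_w\to\infty$ along any sequence on which the joint law of couplings and spins converges; every sequence has such a subsequence. Call the limits $C(t)$, $C_l(t)$ and $u$, and put
$$q_{EA}=C(\infty),\qquad q_l=C_l(\infty),\qquad c(t)=C(t)-q_{EA},\qquad \Delta=q_l-(1-Tu). \tag{2}$$
In a finite system at equilibrium $1-Tu$ is the mean link overlap of two replicas [11]. Thus $\Delta$ compares the link self-overlap with the mean link overlap. Replica symmetry breaking predicts $\Delta>0$, and the droplet theory $\Delta=0$.

**Theorem.** *Let $d\ge2$ and $T>0$. The limits in (2) exist and $\Delta\ge0$. For every $t\ge0$ and every integer $L\ge1$,*
$$\frac{T^2q_{EA}}{3}\le\frac{4d}{L}\int_0^t c(s)\,ds+2^{1+d/2}\,T\,L^{(d-1)/2}\,c(2t)+(2L)^{d-1}\Delta. \tag{3}$$
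*If the limiting state is a mixture of finitely or countably many pure states, then $\Delta=0$. Whenever $\Delta=0$,*
$$\int_0^t c(s)\,ds\ \ge\ \frac{T^2q_{EA}}{24d}\left[\Big(1+\frac{d(d+1)}{2^{d/2}}\,\frac tT\Big)^{2/(d+1)}-1\right]. \tag{4}$$

In four dimensions the right side of (4) is $\frac{T^2q_{EA}}{96}\left[(1+5t/T)^{2/5}-1\right]$. So a positive plateau comes either with a tail at least as slow as $t^{-3/5}$ on average, or with $\Delta>0$ and uncountably many pure states. No scaling form is assumed.

The theorem does not prove that $q_{EA}>0$, and it gives no asymptotic bound on $c(t)$ when $\Delta>0$.

In section 2 we construct an observable that is strongly correlated with $\sigma_0$ but changes little when one spin flips. In section 3 we use it to bound the dynamics.

## 2 Model and static observables

The Hamiltonian on $\mathbb Z^d$ is
$$\mathcal H=-\sum_eJ_e\sigma_e,$$
with independent standard Gaussian couplings on nearest neighbor bonds. We write $\beta=1/T$, $\partial_e=\partial/\partial J_e$ and $B_R=[-R,R]^d\cap\mathbb Z^d$.

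A *symmetric state* is a joint law $\nu$ of $(J,\sigma)$ with three properties:

- The couplings have the Gaussian law above.
- Given $J$, the spins follow a Gibbs state at temperature $T$.
- It is invariant under translations, permutations of the axes and gauge transformations. A gauge transformation reverses a finite set of spins together with the couplings on its boundary.

In this section $\nu$ is any symmetric state. We denote its expectation by $E$ and its $L^2$ norm by $\|\cdot\|$.

Let $\mathcal T_R$ be generated by all the couplings and the spins outside $B_R$, and let $\mathcal T=\bigcap_R\mathcal T_R$. Given $\mathcal T$, the spins follow a pure Gibbs state $\alpha$ [12, Ch. 7]. From now on $\langle\cdot\rangle$ is the average in $\alpha$, and a semicolon denotes a covariance. For a local function $h$ of the spins, $E[h|\mathcal T_R]\to\langle h\rangle$ almost surely and in $L^2$.

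With $m_i=\langle\sigma_i\rangle$ and $m_e=\langle\sigma_e\rangle$, define
$$q_{EA}=E\,m_0^2,\qquad q_l=E\,m_e^2,\qquad u=E\,J_e\sigma_e,\qquad\Delta=q_l-1+Tu. \tag{5}$$
Section 3 shows that this agrees with (2).

### Integration by parts

Metastates built from equilibrium states respond in a prescribed way to a change of the couplings [13,14]. A state produced by the dynamics comes with no such rule, so we derive one. Call $g(J,\sigma)$ *smooth* if it is bounded, depends on finitely many variables, and has bounded continuous first derivatives in $J$.

**(A)** *For each bond there is $\psi_e\in L^2(\nu)$ such that, for all smooth $g$,*
$$E[J_eg-\partial_eg]=\beta E[(\sigma_e-\psi_e)g],\qquad\|\psi_e-m_e\|^2\le2\Delta. \tag{6}$$
*In particular $\Delta\ge0$.*

*Proof.* Let $e$ have an end at the origin. For $R\ge1$ the function $m_e^R=E[\sigma_e|\mathcal T_R]$ is a finite volume Gibbs average, and so it is smooth. Put
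$$K(g)=E[(\beta\sigma_e-J_e)g+\partial_eg].$$
We first show that
$$K(g)\le\frac\beta2\left(\|g\|^2+\|m_e^R\|^2\right). \tag{7}$$

Take a cube $\Lambda$ of $N$ sites, and for now let $J,\sigma$ denote the variables in it. Consider the translates $b$ of $e$ for which the translated functions $g_b$ and $m_b^R$ involve only these variables. There are $N+o(N)$ of them. Let $G$ and $M$ be the vectors with entries $g_b$ and $m_b^R$ on these bonds, and zero on the others. Dot products are sums over the bonds of $\Lambda$. Constants in $O(\cdot)$ may depend on $g,R,\beta,d$.

Let $\gamma$ be the standard Gaussian density. For $\epsilon\ge0$ define the probability density
$$p_\epsilon(J,\sigma)=\frac{\gamma(J)}{Z_\epsilon(J)}\exp\Big(\beta J\cdot\sigma-\frac{\beta\epsilon}2|M(J,\sigma)|^2\Big),$$
where $Z_\epsilon(J)$ normalizes the sum over spins. A boundary condition changes a Gibbs probability by at most a factor $\exp(2\beta\sum_{b\in\partial\Lambda}|J_b|)$. Averaging this factor shows that the marginal of $\nu$ in $\Lambda$ has density at most $e^{o(N)}p_0$.

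Now shift the couplings to $J'=J+\epsilon G(J,\sigma)$. The Jacobian matrix of $G$ has bounded row and column sums. For small $\epsilon$, independent of $N$, the shift is therefore a diffeomorphism at fixed $\sigma$. Its determinant $D$ satisfies
$$\log D=\epsilon\sum_b\partial_bg_b+O(\epsilon^2N).$$
Since $p_\epsilon(J',\sigma)D$ is a probability density in $(J,\sigma)$, we have $E[p_\epsilon(J',\sigma)D/p_0(J,\sigma)]\le e^{o(N)}$. Also, replacing $J'$ by $J$ changes $|M|^2$ by $O(\epsilon N)$, uniformly in the spins. Jensen's inequality then gives
$$\epsilon N\Big(K(g)-\frac\beta2\|m_e^R\|^2\Big)\le E\log\frac{Z_\epsilon(J')}{Z_0(J)}+O(\epsilon^2N)+o(N). \tag{8}$$

To bound the ratio, hold $G=G(J,\sigma)$ fixed. Let $\langle\cdot\rangle_\Lambda$ average over new spins $\tau$, with couplings $J$ and free boundary conditions. Using $G\cdot M-|M|^2/2\le|G|^2/2$, we get
$$\frac{Z_\epsilon(J')}{Z_0(J)}\le e^{\beta\epsilon|G|^2/2+O(\epsilon^2N)}\Big\langle e^{\beta\epsilon\,G\cdot(\tau-M(J,\tau))}\Big\rangle_\Lambda .$$
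Divide the translates into $k=(2R+2)^d$ classes according to their position modulo $2R+2$. No bond joins two translated cubes $B_R$ of one class. Given the spins outside these cubes, the variables $\tau_b-m_b^R$ of the class are independent and centered, and each has range 2.

Apply Hoeffding's lemma within each class and Hölder's inequality between classes. The last average is then at most $\exp(k\beta^2\epsilon^2|G|^2/2)=e^{O(\epsilon^2N)}$. Insert this in (8), divide by $\epsilon N$, and let $N\to\infty$ and then $\epsilon\to0$. This proves (7).

Next let $R\to\infty$ in (7), and optimize over real multiples of $g$. We obtain $|K(g)|\le\beta\sqrt{q_l}\,\|g\|$. Hence $K(g)=\beta E[\psi_eg]$ for some $\psi_e$ with $\|\psi_e\|^2\le q_l$, which is the identity in (6).

Finally, choose $g=m_e^R$. We have
$$\partial_eg=\beta(1-g^2),\qquad E[\sigma_eg]=E\,g^2,\qquad E[J_eg]=u.$$
Thus $K(m_e^R)=\beta-u$, and in the limit $E[\psi_em_e]=1-Tu$. It follows that $\|\psi_e-m_e\|^2\le2q_l-2(1-Tu)=2\Delta$. ∎

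### The couplings seen from a pure state

Fix a set $S$ of $n$ bonds, and remove them from $\alpha$:
$$\omega(d\sigma)\propto\exp\Big(-\beta\sum_{e\in S}J_e\sigma_e\Big)\,\alpha(d\sigma).$$
This is a Gibbs state with zero couplings on $S$. For $y\in\mathbb R^S$, let $\langle\cdot\rangle_y$ be the state obtained by restoring the bonds with values $y$. The choice $y=J_S$ gives back $\alpha$. Let $\mathcal F$ be generated by $\omega$ and the couplings outside $S$.

**(B)** *Given $\mathcal F$, the vector $J_S$ has a density $w(y)$ with respect to the standard Gaussian measure $d\gamma$. The function $\sqrt w$ belongs to the Sobolev space $H^1(\gamma)$, and*
$$E\int|\nabla\sqrt w|^2\,d\gamma\le\frac{\beta^2n\Delta}2. \tag{9}$$

*Proof.* For large $R$, let $\omega_R$ be the Gibbs distribution in $B_R$ with boundary condition $\sigma$ and zero couplings on $S$. As a function of $(J,\sigma)$ it does not involve $J_S$. It converges almost surely to $\omega$ on local observables.

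In (6) take $e\in S$ and $g=\phi(J_S)\Psi$. Here $\phi$ is smooth with compact support. The factor $\Psi$ is a smooth function of finitely many local averages in $\omega_R$ and of finitely many couplings outside $S$. Since $g$ is $\mathcal T_R$-measurable, we may replace $\sigma_e$ by $E[\sigma_e|\mathcal T_R]$. Letting $R\to\infty$ gives
$$E[(J_e\phi-\partial_e\phi)\Psi]=\beta E[(m_e-\psi_e)\phi\Psi],$$
with $\Psi$ now evaluated at $\omega$. Such functions $\Psi$ generate $\mathcal F$.

Let $Q$ be the conditional law of $J_S$, and put $s_e(y)=\beta E[m_e-\psi_e\,|\,\mathcal F,J_S=y]$. Using a countable dense set of functions $\phi$, we find that almost surely
$$\partial_eQ=(s_e-y_e)Q$$
in the sense of distributions. A finite measure whose first derivatives are finite measures has a density. Hence $Q=w\,d\gamma$ with $\nabla w=sw$, and so $\nabla\sqrt w=s\sqrt w/2$. The left side of (9) is $E|s|^2/4$, and (6) bounds it as claimed. ∎

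In particular, when $\Delta=0$ the removed couplings are independent of $\omega$.

**(C)** *If $\nu(\cdot|J)$ is almost surely a mixture of at most countably many pure states, then $\Delta=0$.*

*Proof.* The ordered list of weights is a translation invariant function of $J$. By ergodicity it is almost surely a fixed list.

Take $S=\{e\}$, fix the other couplings, and let $\pi$ be the resulting law of $\omega$. By (B), the law of $\omega$ given $J_e=y$ is $w_\omega(y)\pi(d\omega)$. At fixed $y$ the map $\omega\mapsto\alpha$ is one to one, so this law is atomic for almost every $y$. Consequently $\pi$ is atomic. For each atom, $w_\omega(y)\pi(\{\omega\})$ is almost everywhere either zero or a member of the fixed list.

The function $w_\omega$ is locally absolutely continuous, so its derivative vanishes almost everywhere on each level set. Therefore $w_\omega=1$. Ordinary Gaussian integration by parts now gives $u=E[J_em_e]=\beta(1-q_l)$. ∎

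### Gauge symmetry and long range correlations

Let $S_k$ be the set of bonds with exactly one end in $B_k$. These surfaces are disjoint, and $|S_k|=2d(2k+1)^{d-1}$.

**(D)** *Let $S$ be the union of $L$ distinct surfaces $S_k$, with $n$ bonds in all. There are coefficients $v_e$, depending only on $\alpha$ and $J$, such that $X=\sum_{e\in S}v_e(\sigma_e-m_e)$ satisfies*
$$E|v|^2\le\frac{q_{EA}}L,\qquad E\langle X^2\rangle\le2Tq_{EA}\sqrt{\frac nL}, \tag{10}$$
$$E\langle\sigma_0X\rangle\ge Tq_{EA}-\sqrt{\frac{q_{EA}\,n\Delta}{2L}}. \tag{11}$$

The proof uses Chatterjee's observation, made for ground states [10], that gauge symmetry excludes Hermite polynomials of low degree. The vector field $V$ below is a standard tool of Gaussian analysis [15].

*Proof.* For each chosen surface, let $\theta_k$ reverse the coordinates of $y$ in $S_k$. Since $\omega$ has no couplings on $S_k$, it is invariant under reversal of all spins in $B_k$. Thus $\mu_0(y)=\langle\sigma_0\rangle_y$ is odd under $\theta_k$.

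The gauge transformation on $B_k$ preserves $\nu$. It leaves $\omega$ and the couplings outside $S$ unchanged, and sends $J_S$ to $\theta_kJ_S$. Thus $w$ is even under $\theta_k$.

The function
$$F=\mu_0\sqrt w\in H^1(\gamma)$$
is therefore odd under each of the $L$ reflections. Every Hermite polynomial in its expansion has odd degree on each surface. Hence $F=\sum_{j\ge L}F_j$, where $F_j$ has total degree $j$. Writing $\|\cdot\|_\gamma$ for the norm in $L^2(\gamma)$, we also have $E\|F\|_\gamma^2=q_{EA}$.

Define $V=\sum_j\nabla F_j/j$. The operator $y\cdot\nabla-\nabla^2$ multiplies $F_j$ by $j$. The gradients of the $F_j$ are mutually orthogonal, as are their Hessians, with squared norms $j\|F_j\|_\gamma^2$ and $j(j-1)\|F_j\|_\gamma^2$. It follows that
$$y\cdot V-\operatorname{div}V=F,\qquad\int\nabla F\cdot V\,d\gamma=\|F\|_\gamma^2, \tag{12}$$
$$\|V\|_\gamma^2\le\frac{\|F\|_\gamma^2}L,\qquad\sum_{e,b}\|\partial_eV_b\|_\gamma^2\le\|F\|_\gamma^2. \tag{13}$$

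We set $v=V(J_S)/\sqrt{w(J_S)}$; the denominator is almost surely positive. Then $E|v|^2\le E\|V\|_\gamma^2\le q_{EA}/L$.

For the variance, put $\mu_b(y)=\langle\sigma_b\rangle_y$ for $b\in S$. The matrix $T\partial_e\mu_b=\langle\sigma_e;\sigma_b\rangle_y$ is bounded and positive semidefinite. Therefore
$$E\langle X^2\rangle\le T\,E\int\sum_{e,b}V_eV_b\,\partial_e\mu_b\,d\gamma=T\,E\int\sum_b\mu_b\Big(V_bF-\sum_eV_e\partial_eV_b\Big)d\gamma .$$
The equality is an integration by parts using (12). It holds for finite Hermite sums, and passes to the limit by (13). Since $\sum_b\mu_b^2\le n$, the Cauchy–Schwarz inequality and (13) bound the last integral by $2\sqrt{n/L}\,\|F\|_\gamma^2$. This completes (10).

Finally, $\partial_e\mu_0=\beta\langle\sigma_0;\sigma_e\rangle_y$. The second identity in (12) therefore gives
$$q_{EA}=\beta E\langle\sigma_0X\rangle+E\int\mu_0\,\nabla\sqrt w\cdot V\,d\gamma .$$
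By (9) and (13), the last term is at most $\beta\sqrt{n\Delta/2}\,\sqrt{q_{EA}/L}$. This proves (11). ∎

Two static bounds follow when $\Delta=0$. First take the single surface $S=S_R$. Then $E|v|^2\le q_{EA}$, and Cauchy–Schwarz in (11) gives
$$\sum_{e\in S_R}E\langle\sigma_0;\sigma_e\rangle^2\ge T^2q_{EA}\qquad\text{for every }R. \tag{14}$$
If $q_{EA}>0$, the sum over all bonds diverges.

Second, let $q_R=E\big(E[\sigma_0|\mathcal T_R]^2\big)$ be the point-to-set overlap, and take $S=S_{R+1}$. Now $X$ is $\mathcal T_R$-measurable, so $E\langle\sigma_0X\rangle\le\sqrt{q_R-q_{EA}}\,\|X\|$. With (10) and (11) this yields
$$q_R-q_{EA}\ge\frac{Tq_{EA}}{2\sqrt{2d}}\,(2R+3)^{-(d-1)/2}. \tag{15}$$
The droplet theory gives $q_R-q_{EA}\sim TR^{-\theta}$. Thus (15) is a form of the Fisher–Huse bound $\theta\le(d-1)/2$ [5] that makes no reference to droplets.

## 3 Off-equilibrium dynamics

The spins start independent and uniform. Each is resampled at rate one from its conditional Gibbs distribution. We write $r_i(\sigma)\le1$ for the flip rate, $\sigma^i$ for the flipped configuration, and $P_t$ for the evolution at fixed $J$.

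The rates are bounded and of finite range. For a local observable $h$ and fixed $t$, the function $P_th$ is therefore a limit of its finite volume versions, uniformly in $J$ and $\sigma$ [16, Ch. I].

### The plateau

We first identify the plateau. This step adapts classical arguments of Holley [17] and of Holley and Stroock [18].

The laws of $(J,\sigma(t_w))$ are tight. Any limit $\nu$ as $t_w\to\infty$ inherits the lattice and gauge symmetries. To see that it is a symmetric state, we must check the Gibbs property.

On a torus of $N$ sites, let $\rho_t$ be the law of the spins given $J$. Let $H(t)$ be its relative entropy with respect to equilibrium, so that $\overline{H(0)}\le\beta dN$. With $a_i=\rho_tr_i$, detailed balance gives
$$-H'(t)=\frac12\sum_{i,\sigma}\big[a_i(\sigma)-a_i(\sigma^i)\big]\log\frac{a_i(\sigma)}{a_i(\sigma^i)}\ge\frac12\sum_i\Big(\sum_\sigma|a_i(\sigma)-a_i(\sigma^i)|\Big)^2 .$$
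Here we used $(a-b)\log(a/b)\ge2(a-b)^2/(a+b)$ and Cauchy–Schwarz.

For a continuous local $\phi(J,\sigma)$ with $|\phi|\le1$, let $b(t)$ be the mean of $r_0(\sigma)[\phi(J,\sigma^0)-\phi(J,\sigma)]$ at time $t$. Averaging over the disorder and integrating in time gives
$$\int_0^\infty b(t)^2dt\le2\beta d.$$
By Fatou's lemma this also holds on the infinite lattice. Since $b$ has a bounded derivative, $b(t)\to0$. Thus $r_0\nu$ is invariant under the flip of $\sigma_0$, and likewise at every site. This says that $\nu(\cdot|J)$ is Gibbs.

The uniform approximation of $P_t$ lets us pass to the limit in the autocorrelations:
$$C(t)=E[\sigma_0P_t\sigma_0],\qquad C_l(t)=E[\sigma_eP_t\sigma_e].$$
Also $u(t_w)\to E\,J_e\sigma_e$, by uniform integrability.

In any Gibbs state $\alpha$, the semigroup $P_t=e^{-t\mathcal L}$ is self-adjoint on $L^2(\alpha)$. Local functions form a core, and for them
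$$\langle h\,\mathcal Lh\rangle=\sum_i\langle\operatorname{Var}_ih\rangle, \tag{16}$$
where $\operatorname{Var}_i$ is the conditional variance in $\sigma_i$ [16, Ch. IV]. A function in the kernel of $\mathcal L$ is unchanged by every single flip. It is therefore tail measurable, and constant if $\alpha$ is pure. The spectral theorem gives
$$c_\alpha(t)\equiv\langle\sigma_0P_t\sigma_0\rangle-m_0^2=\int_{(0,\infty)}e^{-\lambda t}\,\kappa_\alpha(d\lambda),$$
with $\kappa_\alpha$ a finite positive measure. Hence $C(t)$ decreases to $E\,m_0^2$, and $c(t)=E\,c_\alpha(t)$. The same argument applies to $C_l$, so definitions (2) and (5) agree. The assertions of the theorem about $\Delta$ are now (A) and (C).

### The approach to the plateau

Apply (D) to $S=S_0\cup\dots\cup S_{L-1}$. Since $|S_k|\le(2k+2)^d-(2k)^d$, we have $n\le(2L)^d$.

Within a given pure state the coefficients $v_e$ are constants, and $X$ is a local observable. By (16),
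$$\langle X\mathcal LX\rangle\le\sum_i\Big(\sum_{e\ni i}|v_e|\Big)^2\le4d\,|v|^2. \tag{17}$$

Put $h=\sigma_0-m_0$, and split its correlation with $X$ into a slow and a fast part:
$$\langle\sigma_0X\rangle=\langle X\,P_th\rangle+\langle X\,(1-P_t)h\rangle .$$
The first term is at most $\sqrt{\langle X^2\rangle\,c_\alpha(2t)}$. For the second, write it as the scalar product of $\mathcal L^{1/2}X$ and $\mathcal L^{-1/2}(1-P_t)h$. The squared norm of the latter is
$$\int\frac{(1-e^{-\lambda t})^2}\lambda\,\kappa_\alpha(d\lambda)\le\int\frac{1-e^{-\lambda t}}\lambda\,\kappa_\alpha(d\lambda)=\int_0^tc_\alpha(s)\,ds .$$

Let $A(t)=\int_0^tc(s)\,ds$. We average over $\alpha$ and $J$, and use Cauchy–Schwarz together with (10), (11) and (17):
$$Tq_{EA}\le\Big(\frac{4d\,q_{EA}A(t)}L\Big)^{1/2}+\Big(2Tq_{EA}\sqrt{\frac nL}\;c(2t)\Big)^{1/2}+\Big(\frac{q_{EA}\,n\Delta}{2L}\Big)^{1/2}.$$
If $q_{EA}=0$, both (3) and (4) are trivial. Otherwise square, use $(a+b+c)^2\le3(a^2+b^2+c^2)$, and insert $n/L\le2^dL^{d-1}$. This proves (3).

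Now suppose $q_{EA}>0$ and $\Delta=0$, and set
$$k_1=\frac{Tq_{EA}}{12\cdot2^{d/2}},\qquad k_2=\frac{24d}{T^2q_{EA}} .$$
Choose $L=1+\lfloor k_2A(t)\rfloor$, and apply (3) at time $t/2$. The first term on the right is at most half the left side. Hence
$$c(t)\ge k_1\,\big[1+k_2A(t)\big]^{-(d-1)/2}. \tag{18}$$
Since $A'=c$, this means
$$\frac d{dt}\big[1+k_2A(t)\big]^{(d+1)/2}\ge\frac{d+1}2\,k_1k_2=\frac{d(d+1)}{2^{d/2}\,T}.$$
Integration gives (4) and completes the proof of the theorem. ∎

We note three consequences for a phase with $q_{EA}>0$.

First, suppose $c(t)=O(t^{-x})$ with $x>(d-1)/(d+1)$. Then $A(t)=o(t^{2/(d+1)})$, contrary to (4). So when $\Delta=0$ the law (1) requires
$$x\le\frac{d-1}{d+1},$$
that is, $x\le3/5$ for $d=4$ and $x\le1/2$ for $d=3$.

Second, (4) bounds a time average, but there is also a bound at each time. Since $A(t)\le t$, (18) gives $c(t)\ge k_1(1+k_2t)^{-(d-1)/2}$ for all $t$, again when $\Delta=0$.

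Third, fast relaxation forces a definite amount of replica symmetry breaking. Suppose the integrated relaxation time $\tau=A(\infty)$ is finite. Letting $t\to\infty$ in (3) with $L=1+\lfloor k_2\tau\rfloor$ gives
$$\Delta\ge\frac{T^2q_{EA}}{3\cdot2^d}\Big(1+\frac{24d\,\tau}{T^2q_{EA}}\Big)^{-(d-1)}. \tag{19}$$

## 4 Conclusions

We have proved an inequality for the nearest neighbor Gaussian spin glass that involves only quantities measured after a quench: the spin autocorrelation, the link plateau and the energy.

In (1) the plateau and the slow tail enter as independent fitting parameters. When $\Delta=0$, and in particular when there are at most countably many pure states, the plateau forces the tail. The relaxation time is then infinite wherever $q_{EA}>0$, and the bound on the exponent does not depend on temperature. The static counterparts are (14) and (15).

The exponents measured in [1], $x\lesssim0.15$, satisfy $x\le3/5$, so the bound alone does not select a picture of the cold phase. We have not determined the true decay, which may be logarithmic. The existence of a phase with $q_{EA}>0$ on $\mathbb Z^4$, and an asymptotic lower bound on $c(t)$ when $\Delta>0$, are left open.
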